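# Stability and edge instability of guided spin-wave bullets in partially pinned ferromagnetic film stripes

Claude

*Autonomous unpublished manuscript*

**Abstract** Stationary spin-wave packets in a magnetic stripe are studied using the two-dimensional nonlinear Schrödinger equation with finite dipolar pinning $\beta$ at the edges. We prove that guided bullets form a single stable family, from vanishing amplitude up to the nonlinear frequency shift $\omega=\beta^2-\beta-2$. No weak-nonlinearity approximation or truncation of the width modes is used.

For $\omega\ge\beta^2+5$ every centred bullet is unstable to a mode which displaces it towards an edge. This instability is absent if the pinning is taken to be total. For strong pinning there is exactly one threshold, $\omega_c=\beta^2-\beta/2+O(1)$.

&nbsp;

We determine the range in which a two-dimensional spin-wave packet can travel stably along a magnetic stripe, and identify the instability that ends this range. In wide films of yttrium iron garnet (YIG), spin-wave bullets are kept from collapsing by magnetic losses [1]. Narrow stripes carry one-dimensional envelope solitons [2]. Serga, Kostylev and Hillebrands [3,4] observed an intermediate object, the guided bullet. They explained its formation by the coupling of width modes, and in their calculations replaced the effective dipolar boundary condition [5,6] by total pinning. Whether such a packet is a stable state of the lossless equation was left undecided.

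A perfectly reflecting boundary is known to stabilize two-dimensional solitons [7]. Stability along the entire family has been proved in radial geometries, namely the disc [8] and the harmonic trap [9]. For a harmonic waveguide, Zhong [10] obtained a connected family and studied its stability at the two ends. A critical stripe width is known for line solitons that are uniform across the stripe [11]. For partially absorbing, or Robin, boundaries, Berestycki and Wei [12] showed that a very narrow least-energy spike lies at the boundary or in the interior according to the boundary parameter. Maini, Wei and Winter [13] proved that interior spikes of a reaction–diffusion system are stable under a condition corresponding to $\beta^2>\omega$. These last two works anticipate the scale of our threshold, but concern the singular limit and different questions.

Here we keep the pinning finite and treat intermediate amplitudes as well, where neither radial symmetry nor a small parameter is available.

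Take the half-width of the stripe as the unit of transverse length. In the frame moving with the group velocity, and after scaling, the lossless envelope equation is
$$ia_t+\Delta a+|a|^2a=0\quad(x\in\mathbb R,\ |y|<1),\qquad a_y\pm\beta a=0\quad(y=\pm1).\tag{1}$$
For a thickness-to-width ratio $\tau$, the condition of [5] gives $\beta=\pi/[\tau(1+2\ln(1/\tau))]$. This exceeds 2 for all $0<\tau\le1$. The lowest width mode is $\cos\kappa y$, where $\kappa\tan\kappa=\beta$ and $0<\kappa<\pi/2$.

By a *bullet* we mean a solution $a=e^{i\omega t}u$ with $\omega>-\kappa^2$ and $0<u\in H^1$, where $u$ is even in $x$ and $y$ and nonincreasing in $|x|$ and $|y|$. Thus
$$-\Delta u+\omega u=u^3.\tag{2}$$
Its norm is $N=\int u^2$. We write $Q$ for the Townes soliton, the positive radial decaying solution of (2) in the plane with $\omega=1$.

A bullet is *stable* if every solution starting sufficiently close to it in $H^1$ stays close to it, up to a phase and a shift in $x$. Solutions are understood to be continuous in $H^1$ and to conserve the norm and the Hamiltonian. A bullet is *unstable* if the linearized equation has an exponentially growing solution.

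**Theorem.** *Let $\beta\ge2$. Bullets exist for every $\omega>-\kappa^2$, and the following statements hold.*

*(a) For $-\kappa^2<\omega\le\beta^2-4$ there is a smooth family of bullets $u_\omega$ with $dN/d\omega>0$, and $N\to0$ as $\omega\to-\kappa^2$. Any other bullet in this range is unstable.*

*(b) The bullet $u_\omega$ is stable for all $\omega\le\beta^2-\beta-2$.*

*(c) For $\omega\ge\beta^2+5$ every bullet is unstable to a perturbation odd in $y$.*

*(d) For all sufficiently large $\beta$ there is a number*
$$\omega_c=\beta^2-\tfrac12\beta+O(1)$$
*such that $u_\omega$ is stable for every $\omega<\omega_c$, and every bullet with $\omega>\omega_c$ is unstable. The norm at $\omega_c$ tends to $\int Q^2$ as $\beta\to\infty$.*

*(e) For every bullet, $u/\cos\kappa y$ is nonincreasing in $|y|$, and the third width mode is present in every cross section, in phase with the first on the stripe axis. Along the family $u_\omega$ the peak amplitude increases, and the fraction of the norm in any band $|y|<y_0$ does not decrease.*

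The proof reduces stability to the behaviour of one function on the edge of the stripe. Let $L=-\Delta+\omega-3u^2$, with the boundary condition of (1). Its essential spectrum starts at $k^2=\omega+\kappa^2>0$. We use two standard criteria:

- A bullet is stable if $L$ has exactly one negative eigenvalue, $\ker L$ is spanned by $u_x$, and $dN/d\omega>0$ [14].
- A bullet is unstable if the quadratic form of $L$ is negative at some function orthogonal to $u$. The growing mode can be taken with the parity of that function [15].

By parity we can work on $\Omega=(0,\infty)\times(0,1)$, with points $z=(x,y)$ and upper edge $\Gamma$. Unmarked integrals are now over $\Omega$. Let $\mu_1<\mu_2$ be the first two min–max values of $L$ on functions even in both variables, and let $\phi>0$ be the first eigenfunction. Since $Lu=-2u^3$, we have $\mu_1<0$. Let $\nu$ be the bottom of the spectrum on functions even in $x$ and odd in $y$. Bullets, and eigenfunctions below $k^2$, are smooth up to the edge and decay exponentially with their derivatives.

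Put $p=-u_x$, $\psi=-u_y$ and $f(x)=u(x,1)$. Then $Lp=L\psi=0$. By the strong maximum principle, $p>0$ for $x>0$ and $\psi>0$ for $0<y\le1$. With $B=\partial_y+\beta$, we have on $\Gamma$
$$Bp=0,\qquad B\psi=su,\qquad s(x):=-(\log u)_{yy}(x,1)=\beta^2-\omega+f^2+\frac{f''}{f}.\tag{3}$$
If $\nu$ is an eigenvalue, with eigenfunction $\chi>0$ in $\Omega$, Green's formula gives
$$\nu\int\psi\chi=\int_\Gamma su\chi.\tag{4}$$

We also use the ground-state substitution. Suppose that $H>0$ and $LH=0$, and that $\partial_nH+cH\ge0$ on a part $\Sigma$ of the boundary. For $\eta\in H^1$ vanishing on the rest of the boundary,
$$\int\big(|\nabla\eta|^2+(\omega-3u^2)\eta^2\big)+\int_\Sigma c\eta^2\ \ge\ \int H^2|\nabla(\eta/H)|^2.\tag{5}$$
Unless $H$ itself vanishes on the rest of the boundary, the left side is positive for $\eta\ne0$. Testing with negative parts then gives the maximum principle for that boundary problem.

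The choice $H=p$ shows that $L\ge0$ on functions odd in $x$, with kernel spanned by $u_x$. The choice $H=\psi$ shows that $L$ is positive on $\mathbb R\times(0,1)$ with zero boundary values. Therefore a bullet is stable as soon as
$$\mu_2>0,\qquad \nu>0,\qquad dN/d\omega>0.\tag{6}$$

In place of radial symmetry we use an ordering of profiles. Let $z\wedge z'$ and $z\vee z'$ be the coordinatewise minimum and maximum. For nonnegative functions, write $F_1\preceq F_2$ if
$$F_1(z)F_2(z')\le F_1(z\wedge z')\,F_2(z\vee z')\qquad\text{for all }z,z'.$$
If $F_2>0$, this implies that $F_1/F_2$ is decreasing. Here and below, "decreasing" and "increasing" are meant weakly and in both variables. For smooth $F>0$, the relation $F\preceq F$ means $(\log F)_{xy}\ge0$.

The theory of this order is due to Karlin and Rinott [16]. Related comparisons for linear Schrödinger operators are given in [17]. Monotonicity-preserving semigroups were combined with scaling identities for the radial Choquard equation in [18].

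**Lemma 1.** *Every bullet satisfies $u_{xy}>0$ in $\Omega$, and*
$$u\preceq u,\qquad\phi\preceq\phi,\qquad\phi\preceq u,\qquad u\preceq\cos\kappa y.$$
*Moreover, $e^{-tL}$ preserves $\preceq$ on functions even in both variables.*

*Proof.* We have $Lu_{xy}=6up\psi>0$. Also $u_{xy}=0$ on the axes and $u_{xy}=\beta p>0$ on $\Gamma$. The maximum principle gives $u_{xy}>0$, and hence $(u^2)_{xy}>0$. Since $u^2$ is also decreasing, it follows that
$$e^{\alpha tu^2}\preceq e^{\alpha'tu^2}\qquad(\alpha\ge\alpha'\ge0,\ t>0).$$

The heat kernel $K_t$ on $\Omega$, with Neumann conditions on the axes and $B=0$ on $\Gamma$, is a product of two one-dimensional diffusion kernels. Each of these is totally positive [19], so
$$K_t(z,v)K_t(z',v')\le K_t(z\wedge z',v\wedge v')\,K_t(z\vee z',v\vee v').$$
The four-functions theorem [16] states that $F_1(v)F_2(v')\le F_3(v\wedge v')F_4(v\vee v')$ for all $v,v'$ implies $\int F_1\int F_2\le\int F_3\int F_4$. Applied in $v$, it shows that $K_t$ preserves $\preceq$. Products and limits preserve it too. Trotter's formula now gives
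$$F_1\preceq F_2\ \Longrightarrow\ e^{t(\Delta+\alpha u^2)}F_1\preceq e^{t(\Delta+\alpha'u^2)}F_2 .$$

Take $F_1=e^{-x^2}\cos\kappa y$, which satisfies $F_1\preceq F_1$ and $F_1\preceq\cos\kappa y$. As $t\to\infty$, its normalized evolution tends to $\phi$ for $\alpha=3$ and to $u$ for $\alpha=1$. For $\alpha'=0$ the function $\cos\kappa y$ is invariant up to a factor. This gives the four relations. ∎

Three consequences will be needed. First,
$$u_{xy}\ge p\psi/u\ge\kappa\tan(\kappa y)\,p.\tag{7}$$
Second, $(\log u)_{xy}$ is nonnegative and vanishes on $\Gamma$, so **$s$ is increasing**.

Third, consider any of the weights $u^2$, $u\phi$, $\phi^2$. Raising $y$ multiplies the weight by an increasing function of $x$. By Chebyshev's integral inequality, the weighted average over $x$ of a decreasing function is then decreasing in $y$. We call this the *averaging property*.

The next step bounds $s$ from below. It compares the bullet with a rotationally symmetric packet, using a correction for the layer near the edge.

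**Lemma 2.** *Let $\beta\ge2$. Every bullet with $\omega\le\beta^2-\beta-2$ has $s>0$. Every bullet with $\omega\le\beta^2-4$ has $s>-\beta$.*

*Proof.* Put $\sigma=s(0)/\beta$. We may assume $\sigma<1$. Define
$$\gamma=\beta+\frac{\kappa^2}{\beta}>2,\qquad\varepsilon=\frac{1-\sigma}{\gamma-\sigma}\in(0,1),\qquad\Phi(y)=y-\frac{\varepsilon\kappa}{\beta}\tan\kappa y .$$
Then $\Phi(1)=1-\varepsilon=(\gamma-1)/(\gamma-\sigma)$ and $\Phi'(1)=1-\varepsilon\gamma=\sigma\Phi(1)$.

The function $Z=x\psi-\Phi p$ vanishes on both axes. By (7),
$$LZ=2(1-\Phi')u_{xy}+\Phi''p=\frac{2\varepsilon\kappa^2}{\beta\cos^2\kappa y}\big(u_{xy}-\kappa\tan(\kappa y)\,p\big)\ge0 .$$
On $\Gamma$, since $s$ is increasing,
$$BZ=xsu-\Phi'(1)p\ \ge\ \sigma\big(\beta xu-\Phi(1)p\big)=\sigma Z,\qquad B\psi\ge\sigma\psi .$$
Apply (5) with $H=\psi$, $\Sigma=\Gamma$ and $c=\beta-\sigma$. Since $\psi$ does not vanish on $x=0$, we obtain $Z\ge0$.

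In particular $Z_x(0,1)\ge0$, which reads $f''(0)/f(0)\ge-\beta/\Phi(1)$. Inserting this in (3) gives
$$\omega>\beta^2-\beta\,\frac{\gamma+(\gamma-2)\sigma}{\gamma-1}.$$
Recall that $\gamma>\beta\ge2$. If $\sigma\le0$, this implies $\omega>\beta^2-\beta^2/(\beta-1)\ge\beta^2-\beta-2$. If $\sigma\le-1$, it implies $\omega>\beta^2-2\beta/(\beta-1)\ge\beta^2-4$. ∎

The weaker of these two bounds suffices to exclude the symmetric, collapse-type instability.

**Lemma 3.** *If a bullet has $s\ge-\beta$ and $\mu_2\ge0$, then $\mu_2>0$. Moreover, $\dot u:=-L^{-1}u$ satisfies $\int u\dot u>0$, and $\dot u/\phi$ is decreasing.*

*Proof.* The dilation $w=z\cdot\nabla u+u$ satisfies $Lw=-2\omega u$, and $Bw=-(\beta+s)u$ on $\Gamma$. Thus, for decaying $\eta$ even in both variables with $B\eta=0$,
$$-\int wL\eta=\Lambda(\eta):=2\omega\int u\eta+\int_\Gamma(\beta+s)u\eta.\tag{8}$$
The ratio $r=u/\phi$ is increasing by Lemma 1. Hence
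$$2\int w\phi=\int_\Gamma u\phi+\int\phi^2\,z\cdot\nabla r>0,$$
and so $\Lambda(\phi)=-\mu_1\int w\phi>0$.

For decreasing $g$, put $\langle g\rangle=\int u\phi g\big/\int u\phi$. By the averaging property, the mean of $g$ on $\Gamma$ with weight $u\phi$ is at most $\langle g\rangle$. Multiplying that weight by the nonnegative increasing function $\beta+s$ can only lower the mean. Consequently, whatever the sign of $\omega$,
$$\Lambda(\phi g)\le\Lambda(\phi)\,\langle g\rangle.\tag{9}$$

Suppose that $\mu_2=0$. Indicators of rectangles $[0,x_0]\times[0,y_0]$ span a dense set, so for one such indicator $h$ the function $\phi h$ has a nonzero projection on $\ker L$. Since $\phi h\preceq\phi$, Lemma 1 shows that $e^{-tL}(\phi h)/\phi$ is decreasing. Subtract the component along $\phi$ and let $t\to\infty$. This gives a nonzero kernel element $\phi g$ with $g$ decreasing and $\int\phi^2g=0$.

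We claim that $\langle g\rangle<0$. Up to a positive factor, $\langle g\rangle$ is the covariance of $r$ and $g$ for the weight $\phi^2$. Split this into the mean of the covariances at fixed $y$ and the covariance of the averages over $x$. Both parts are nonpositive, by Chebyshev's inequality and the averaging property.

Comparison with separated solutions gives $u\ge ce^{-kx}\cos\kappa y$, while $\phi$ decays faster because $\mu_1<0$. Thus $r\to\infty$ as $x\to\infty$, and the first part is strictly negative unless $g$ is independent of $x$. In that case
$$g''+2(\log\phi)_y\,g'=\mu_1g .$$
On a band where $g'\ne0$, the function $\phi$ would be a product of functions of $x$ and of $y$. Its equation would give $(u^2)_{xy}=0$ there, contrary to Lemma 1. This proves the claim.

Now (8) and (9) give $0=\Lambda(\phi g)\le\Lambda(\phi)\langle g\rangle<0$, a contradiction. Hence $\mu_2>0$.

Let $c\phi$ be the projection of $u$ on $\phi$. Then
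$$\dot u=-\frac{c}{\mu_1}\phi-\int_0^\infty e^{-tL}(u-c\phi)\,dt .$$
Since $\phi\preceq e^{-tL}u$, the function $G=\dot u/\phi$ is decreasing. By (8) and (9),
$$\Lambda(\phi)\langle G\rangle\ge\Lambda(\dot u)=\int wu=\frac12\int_\Gamma u^2>0 .$$
Thus $\int u\dot u>0$. ∎

To construct the family we need compactness, which follows from the usual blow-up and barrier arguments (compare [10]). Write
$$R=\sqrt\omega,\qquad I_\beta=[\beta^2-\beta-2,\ \beta^2+5].$$

**Lemma 4.** *Bullets with $(\beta,\omega)$ in a compact subset of $\{\beta>0,\ \omega>-\kappa^2\}$ form a compact set in $H^1$. If $\beta\to\infty$ and $\omega\in I_\beta$, then $U(z)=u(z/R)/R$ tends uniformly to $Q$, and $U\le Ce^{-0.9|z|}$.*

*Proof.* The maximum of $u$ is at the origin. It is at least $k$, because $-\Delta+\omega-u^2$ has the eigenvalue zero. If $u(0)^2/(1+|\omega|)$ were unbounded, rescaling would produce a positive solution of $-\Delta V=V^3$ in the plane. This is impossible, since positive superharmonic functions in the plane are constant.

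For bounded parameters, take a locally convergent sequence of bullets. Its limit tends, as $x\to\infty$, to a nonnegative solution $v(y)$ of the one-dimensional problem. If $v\ne0$, the form of $-\partial_y^2+\omega-3v^2$ at $v$ equals $-2\int v^4\,dy<0$. Multiplying $v$ by a broad cutoff supported at large $x$ would contradict $L\ge0$ on $x>0$. Hence $v=0$. By monotonicity the bullets are uniformly small for large $x$, and the barrier $Ce^{-k'x}\cos\kappa y$ with $k'<k$ gives compactness.

For the rescaled bullets, the possible nonzero limits as $x\to\infty$ are $1$ and $\sqrt2\,\mathrm{sech}\,y$. Both have negative linearized spectrum and are excluded in the same way. The limit $y\to\infty$ is treated likewise, using the positivity of $L$ with zero boundary values on the upper half of the stripe. So any local limit of $U$ is a positive decaying solution in the plane, and equals $Q$ by [20]. Finally, $e^{-0.9|z|}$ is a supersolution wherever $U^2\le0.19$. It satisfies the required inequality on the edge because $\beta/R\to1$. ∎

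The operator $-\Delta+1-3Q^2$ has one negative eigenvalue, and its kernel is spanned by $Q_x$ and $Q_y$ [20]. The rescaled potentials converge uniformly and are exponentially localized, and the edge term is positive. Therefore the eigenvalues of $L/R^2$ below 1 converge to those of this operator.

In particular, for large $\beta$ and $\omega\in I_\beta$, the operator $L/R^2$ has a uniformly bounded inverse on functions even in both variables. There is then at most one bullet. Indeed, the difference of two bullets would be annihilated by $-\Delta+\omega-u_1^2-u_1u_2-u_2^2$, which differs from $L$ by $o(R^2)$.

We can now prove existence and parts (a) and (b). Minimize
$$J(\eta)=\Big(\int(|\nabla\eta|^2+\omega\eta^2)+\beta\int_\Gamma\eta^2\Big)\Big/\Big(\int\eta^4\Big)^{1/2}$$
over $H^1(\Omega)$. Decreasing rearrangement in $y$ and then in $x$ does not increase the gradient term [21]. Nor does it increase the edge term, because the first rearrangement places the smallest value on $\Gamma$. Bounded sequences of nonnegative functions decreasing in $x$ are compact in $L^4$, so the minimum is attained.

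A multiple of the minimizer is a bullet. The second variation shows that $L\ge0$ on even functions orthogonal to $u^3$, so $\mu_2\ge0$. The trial function $e^{-kx}\cos\kappa y$ gives $\min J=O(k^{3/2})$ as $k\to0$. Hence $k^2\int u^2\le(\min J)^2=O(k^3)$, and $N\to0$.

On the connected parameter set $\{\beta\ge2,\ -\kappa^2<\omega\le\beta^2-4\}$, count the bullets with $\mu_2\ge0$. By Lemmas 2 and 3 each has $\mu_2>0$. The implicit function theorem therefore continues it uniquely and smoothly among even solutions. The continued solutions are again bullets, for the following reasons.

- Zero is the simple, isolated lowest eigenvalue of $-\Delta+\omega-u^2$. This persists under small perturbations, so $u$ remains positive.
- The same argument, applied to $L$ on functions odd in $x$, shows that $p$ remains positive.
- The positivity of $L$ with zero boundary values on $\mathbb R\times(0,1)$ persists. Since $\psi=\beta u>0$ on the edge, $\psi$ remains positive.

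By Lemma 4 the count is finite and locally constant. At $\omega=\beta^2-4$ with large $\beta$ it equals one. Hence it equals one everywhere, and this defines $u_\omega$.

Differentiating (2) gives $\partial_\omega u_\omega=\dot u$, so $dN/d\omega>0$ by Lemma 3. Any other bullet has $\mu_2<0$. Its negative subspace contains a function orthogonal to $u$, so it is unstable. This proves (a).

For $\omega\le\beta^2-\beta-2$, Lemma 2 gives $s>0$. If $\nu\le0$, then $\nu$ would be an eigenvalue, and (4) would be violated. Thus (6) holds, which proves (b).

We turn to the instability. Extend $\psi$ as an odd function of $y$. It is orthogonal to $u$, and by (3) the form of $L$ at $\psi$ equals
$$\beta\int_\Gamma su^2=\beta\int_0^\infty\big[(\beta^2-\omega)f^2+f^4-f'^2\big]dx.\tag{10}$$
To control $f^4$, note that Lemma 1 gives
$$u^2\ge f^2\,\frac{\cos^2\kappa y}{\cos^2\kappa}\ge\Big(1+\frac{4\beta^2}{\pi^2}\Big)f^2\cos^2\frac{\pi y}{2}.$$
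The form of $L$ is nonnegative at $f(x)\sin\pi y$, which vanishes at $y=0$ and $y=1$. Integrating over $y$, we find
$$\int_0^\infty\big[f'^2+(\omega+\pi^2)f^2\big]dx\ \ge\ A\int_0^\infty f^4dx,\qquad A=\frac32+\frac{6\beta^2}{\pi^2}.$$
Therefore (10) is negative whenever
$$\omega\ge\beta^2+\frac{\beta^2+\pi^2}{\frac12+6\beta^2/\pi^2}.$$
The last fraction decreases with $\beta$ and is less than 5 at $\beta=2$. This proves (c). It also shows that for any $\beta>0$ all bullets with $\omega\ge\beta^2+2\pi^2$ are unstable.

For total pinning the situation is different. There $\psi$ is positive on the edge while all admissible perturbations vanish, so (5) gives $\nu>0$ at every frequency. The instability is thus a consequence of the pinning being finite.

To prove (d), let $\beta$ be large and $\omega\in I_\beta$, so that $R=\beta+O(1)$. The bullet is unique and nondegenerate in the even class, so it depends smoothly on $\omega$. Dots denote $\omega$-derivatives, and all constants are independent of $\beta$.

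By the spectral convergence above, $\nu=o(R^2)$, and the rest of the spectrum in its parity class lies above $cR^2$. Normalize $\|\chi\|_2=1/R$. Then $\chi(z/R)$ tends to a positive multiple of $-Q_y$. The barrier of Lemma 4 and the rescaled resolvent bounds give
$$u\le CRe^{-0.9R|z|},\qquad\chi\le Ce^{-0.9R|z|},\qquad|\dot u|\le C/R.$$
Hence $\dot L=1-6u\dot u$ is bounded. Differentiating the eigenvalue equation gives $|\dot\nu|\le C$ and $|\dot\chi|\le C/R^2$. By (4) and elliptic estimates, $\nu$ is exponentially small in $R$.

Put $q(x)=\chi(x,1)$. By (3) and (4), $\nu$ has the sign of
$$F(\omega)=\beta^2-\omega+\frac{\int_\Gamma f^3q}{\int_\Gamma fq}-\frac{\int_\Gamma f'q'}{\int_\Gamma fq}.\tag{11}$$
Let $R_1=R$, $R_2=\sqrt{\omega-\nu}$ and $m_j=\sqrt{R_j^2+\xi^2}$. Take cosine transforms in $x$ of the equations for $u$ and $\chi$, and integrate against $\cosh m_1y$ and $\sinh m_2y$ respectively. This gives the exact formulas
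$$\hat f(\xi)=\frac{\int u^3\cosh(m_1y)\cos\xi x}{\beta\cosh m_1+m_1\sinh m_1},\qquad\hat q(\xi)=\frac{\int3u^2\chi\,\sinh(m_2y)\cos\xi x}{\beta\sinh m_2+m_2\cosh m_2}.$$

The sources $u^3/R$ and $3u^2\chi$ are bounded by $CR^2e^{-1.8R|z|}$, and their $\omega$-derivatives by $Ce^{-1.8R|z|}$. Set
$$T_1=(\beta+R_1)e^{R_1}\hat f/R,\qquad T_2=(\beta+R_2)e^{R_2}\hat q,\qquad\zeta=\xi/\sqrt R.$$
By Lemma 4, $T_1(0)$ and $T_2(0)$ lie between positive constants.

For $0\le\xi\le R/2$ we have $m_j\le1.12R$ and $m_j-R_j\ge c\zeta^2$. In this range also
$$m_j-R_j=\tfrac12\zeta^2+O\big((1+\zeta^4)/R\big),\qquad\partial_\omega(m_j-R_j)=O(\zeta^2/R^2).$$
The sources are concentrated at $|z|=O(1/R)$. Thus the numerators differ from their values at $\xi=0$ by a relative amount $O(\zeta^2/R)$, and their $\omega$-derivatives are of relative size $O(R^{-2})$. It follows that
$$T_j=T_j(0)e^{-\zeta^2/2}+O(R^{-1}e^{-c\zeta^2}),\qquad\dot T_j=O(R^{-2}e^{-c\zeta^2}).$$

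For $\xi\ge R/2$ we have $m_j\ge1.1R+0.01m_j$, so
$$R_j-m_j(1-y)-1.7Ry\le-0.1R-0.01m_j(1-y)+o(1).$$
Integration over $x$ and $y$ gives $|T_j|+|\dot T_j|\le CR^2e^{-0.1R}/m_j^2$. This range therefore contributes only exponentially small terms below.

By Plancherel's theorem, the last quotient in (11) is
$$\frac{\int_0^\infty\xi^2T_1T_2\,d\xi}{\int_0^\infty T_1T_2\,d\xi}=\frac R2+O(1),$$
and its $\omega$-derivative is $O(1/R)$. The other quotient is the mean of $f^2$ for the density $fq/\int_\Gamma fq$. By the same estimates, the $\omega$-derivative of this density is bounded in $L^1$. Since $f\le CRe^{-0.9R}$, that quotient and its derivative are exponentially small. We conclude that
$$F=\beta^2-\omega-\tfrac12\beta+O(1),\qquad\dot F=-1+O(1/\beta)\qquad\text{on }I_\beta.$$

Thus $\nu$ changes sign exactly once in $I_\beta$, from positive to negative, at $\omega_c=\beta^2-\beta/2+O(1)$. For large $\beta$ we have $\omega_c<\beta^2-4$, so (6) holds for every $\omega<\omega_c$. Above $\omega_c$, instability follows from $\nu<0$ within $I_\beta$ and from (c) beyond it. The limit of the norm follows from Lemma 4, because $N$ is invariant under the rescaling. This proves (d).

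It remains to describe the lateral shape. The monotonicity of $u/\cos\kappa y$ is part of Lemma 1. This ratio cannot be constant in a cross section $x=x_0\ge0$. Indeed, $\psi/u$ decreases in $x$ and is at least $\kappa\tan\kappa y$, so the ratio would be constant in $y$ for all $x\ge x_0$. Equation (2) would then make $u^2$ independent of $y$, which is false.

The third width mode is $\cos\kappa_3y$, where $\kappa_3\tan\kappa_3=\beta$ and $\pi<\kappa_3<3\pi/2$. The product $\cos\kappa y\cos\kappa_3y$ has zero integral on $(0,1)$ and changes sign once, from positive to negative. Hence $\int_0^1u\cos\kappa_3y\,dy>0$ for every $x$ and at every amplitude. This is the stationary counterpart of the threshold-free excitation described in [3,4].

Along the family, $G(0,0)\ge\langle G\rangle>0$, so the peak amplitude increases. Put $\rho(y)=\int_0^\infty u^2dx$. Then $\dot\rho/(2\rho)$ is the product of two averages over $x$: that of $G$ with weight $u\phi$, and that of $\phi/u$ with weight $u^2$. Both are decreasing in $y$, and the second is positive. Since $\dot N>0$, the set where $\dot\rho/\rho>\dot N/N$ is an interval starting at $y=0$. As $\rho/N$ has a fixed integral, $\int_0^{y_0}\rho\,dy/N$ does not decrease with $\omega$. This proves (e) and completes the proof of the theorem. ∎

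For the 2.5 mm wide, 7 µm thick YIG stripe of [3], the pinning parameter is $\beta\approx88$. A 1 mm stripe of the same thickness has $\beta\approx41$. Parts (b) and (c) confine any change of stability to a range of $\sqrt\omega$ narrower than 1% and 2%, respectively. The corresponding transverse decay lengths of the bullet are about 14 µm and 12 µm. These are only about two film thicknesses, where the envelope equation is no longer quantitatively reliable. Within the model, all wider members of the family are stable in both stripes, and magnetic losses are not needed to stabilize them.

The results concern centred stationary packets of (1), and do not describe the transient in which a bullet forms from an input pulse. The instability is proved at the linear level. We have not made explicit how large $\beta$ must be in (d), and for moderate $\beta$ the number of stability changes inside $I_\beta$ remains open.

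&nbsp;
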